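# The cohomology of SL₂ of the imaginary quadratic integers at the prime 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkove and Rahm computed the second page of the equivariant spectral sequence for the mod 2 cohomology of the Bianchi groups $\mathrm{SL}_2(\mathcal O)$. We determine the ranks of all the remaining differentials, for these groups and for their finite index subgroups containing an element of order 4. This gives the mod 2 cohomology in every degree in terms of homomorphisms to $\mathbb Z/2$, and it gives the 2-primary integral cohomology in all degrees $\ge 3$. For $\mathbb Q(\sqrt{-m})$ with $m>3$ prime or $m\equiv 3 \pmod 8$, and in further families, the only input that is not an explicit function of $m$ is $\dim H^1$. We also answer negatively the vanishing problem left open by Berkove and Rahm.

## 1. Results

Let $m>1$ be squarefree, $\omega=\sqrt{-m}$, $K=\mathbb Q(\omega)$, and let $\mathcal O$ be the ring of integers of $K$. Let $\Gamma\subset \mathrm{SL}_2(\mathcal O)$ be a finite index subgroup containing an element of order 4, and put $G=\Gamma/\{\pm1\}$. Coefficients are $\mathbb F=\mathbb F_2$ unless indicated.

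Let $M$ be the quotient $G\backslash\mathbb H^3$ with its cusps truncated, and put $\beta^i=\dim H^i(M)$. The axes of the involutions of $G$ project to a graph $\Sigma\subset M$. Write $z$ for its first Betti number, $n_\Sigma$ for its number of components, and $o$ for the number of components that are circles. Let $\kappa$ be the number of cusps, $v$ the number of conjugacy classes of quaternion subgroups $Q_8\subset\Gamma$, and $s=\min(v,1)$.

### Previous results

Above degree 2, the cohomology of $G$ with coefficients $\mathbb F_2$ or $\mathbb F_3$ was determined by Rahm [Ra]. See also [RW] for $\mathrm{SL}_2$ at odd primes. For $\Gamma$ at the prime 2, the centre makes the whole of $M$ contribute in every degree.

Berkove and Rahm [BR, Corollary 21] computed the $E_2$ page of the equivariant spectral sequence in terms of an undetermined number
$$c=\dim\operatorname{coker}\big(H^1(M)\to H^1(\Sigma)\big).$$
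The best general result that I know is due to Berkove, Lakeland and Rahm [BLR, Theorem 1]. Their dimension formula for finite index subgroups contains four undetermined numbers: $c$ and the ranks $r_q$ of $d_2^{0,q}$ for $q=1,2,3$. They show that $o=0$ implies $r_3=0$, and that $c=0$ implies $r_2=0$. Otherwise these numbers have been found group by group. The same is true of the integral cohomology, beginning with [SV].

### New results

Let $\mathcal X=\operatorname{Hom}(\Gamma,\mathbb F)$. Let $\mathcal X_!$ consist of the characters vanishing on all unipotent elements, and $\mathcal X^\circ$ of those vanishing on all subgroups $Q_8$. Put
$$b=\dim\mathcal X,\quad b_!=\dim \mathcal X_!,\quad b^\circ=\dim\mathcal X^\circ,\quad b_!^\circ=\dim(\mathcal X_!\cap\mathcal X^\circ).$$
These are ranks of quotients of $\Gamma^{\rm ab}\otimes\mathbb F$.

**Theorem A.** *We have*
$$c=b_!+\kappa-1-\beta^2,\qquad r_1=z+\beta^1-b,\qquad r_2=b_!-b_!^\circ,\qquad r_3=o+\beta^1-b^\circ .$$
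*For every $q\ge2$,*
$$\dim H^q(\Gamma)=\kappa-1+\begin{cases} b+b_!, & q\equiv1\pmod 4,\\ b+b_!^\circ+v-s,& q\equiv 2,\\ b^\circ+b_!^\circ+2v-s,& q\equiv3,\\ b^\circ+b_!+v,& q\equiv 0.\end{cases}$$

The last formula involves neither the differentials nor the topology of $M$ and $\Sigma$.

Put $a=b-\beta^1$, $a^\circ=b^\circ-\beta^1$ and $c^\circ=b_!^\circ+\kappa-1-\beta^2$.

**Theorem B.** *For $q\ge3$, the 2-primary part of $H^q(\Gamma;\mathbb Z)$ is*
$$(\mathbb Z/8)^{n_8}\oplus(\mathbb Z/4)^{n_4}\oplus(\mathbb Z/2)^{R_q-n_8-n_4},$$
*with the following values.*

| case | $R_q$ | $(n_8,n_4)$ |
|---|---|---|
| $q\equiv1 \pmod 4$ | $\beta^1+c$ | $(0,\ z-c)$ |
| $q\equiv3$ | $\beta^1+c^\circ+v-s$ | $(0,\ n_\Sigma-c^\circ)$ |
| $q\equiv2$, $v>0$ | $\beta^2+a$ | $(0,\ z-a)$ |
| $q\equiv0$, $v>0$ | $\beta^2+a^\circ+v$ | $(1,\ n_\Sigma-1-a^\circ)$ |
| $q$ even, $v=0$ | $\beta^2+a$ | $(0,\ o+1-a)$ or $(1,\ o-1-a)$ |

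*In the last row, the first alternative holds exactly when some character in $\mathcal X$ is nonzero on every element of order 4.*

Now take $\Gamma=\mathrm{SL}_2(\mathcal O)$ with $m\neq3$. Then $\kappa$ is the order $h$ of the class group $\mathrm{Cl}$. Write $v=n_Q+n_T$, where $n_T$ counts the classes of $Q_8$ lying in a binary tetrahedral subgroup. Let $t$ be the number of ramified primes. Krämer [Kr, Sätze 6.8, 7.5] proved:

- $n_Q=2^{t-1}$ if $m$ has no prime factor $\equiv3\pmod4$, and $n_Q=0$ otherwise.
- $n_T=0$ if $m$ has a prime factor $\equiv5,7\pmod 8$. Otherwise $n_T=2^t$ for $m\equiv3\pmod4$, and $n_T=2^{t-1}$ for $m\equiv 1,2\pmod 4$.

Define $\varepsilon$ by $b_!=b-h-\varepsilon$. Let $k$ be the number of prime factors of $m$ that are $\equiv1\pmod 4$.

**Theorem C.** *For $\Gamma=\mathrm{SL}_2(\mathcal O)$ with $m\ne3$ we have $c+r_1=z-\varepsilon$. Moreover:*

1. *If $m\equiv3\pmod8$, then $\varepsilon=0$.*
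2. *If $m\equiv7\pmod 8$ and $\mathfrak q$ is a prime above 2, then $\varepsilon$ is at least 1 and at most the 2-part of $[\mathrm{Cl}:\langle\mathfrak q\rangle]$.*
3. *If $m\equiv2\pmod4$, then $1\le\varepsilon\le2^k$.*
4. *If $m\equiv1\pmod4$, then $2\le\varepsilon\le2^{\max(k,1)}$.*

**Corollary.** *Let $\Gamma=\mathrm{SL}_2(\mathcal O)$, $m>3$ and $q\ge2$. Then $\dim H^q(\Gamma)-2b$ is as follows.*

| $m$ | $q\equiv1$ | $q\equiv2$ | $q\equiv3$ | $q\equiv0$ |
|---|---|---|---|---|
| with a prime factor $\equiv3\ (4)$ | $-1-\varepsilon$ | $v-s-1-\varepsilon$ | $2v-s-1-\varepsilon$ | $v-1-\varepsilon$ |
| any $m\equiv3\ (8)$ | $-1$ | $v-s-1$ | $2v-s-1$ | $v-1$ |
| prime $\equiv1\ (8)$ | $-3$ | $0$ | $2$ | $-1$ |
| prime $\equiv5\ (8)$ | $-3$ | $-2$ | $-2$ | $-3$ |
| prime $\equiv7\ (8)$ | $-2$ | $-2$ | $-2$ | $-2$ |

Given only $b$, these results reproduce the machine computations in [BR, §8] for $m=6,15,22,35,37,91,115,235,427$. For example, $m=37$ has $b=11$, which gives $19,20,20,19$.

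The components of $\Sigma$ of type $\rho$ consist of a loop with one edge attached. Remark 36 of [BR] leaves open whether $d_2^{0,1}$ always vanishes on the components of types $\rho$ and $\theta$, as the examples there suggest. It does not.

**Theorem D.** *Suppose that $m>2$ has no prime factor $\equiv 3\pmod 4$ and that $x^2-my^2=2$ has an integer solution. Then, for $\mathrm{SL}_2(\mathcal O)$, the differential $d_2^{0,1}$ is nonzero on a component of type $\rho$. There are infinitely many such $m$, including $34$ and $194$.*

I do not obtain a closed formula for $b$ itself, nor for $\varepsilon$ when the two bounds in Theorem C differ. Theorems A and B have no such restriction on $m$.

## 2. Characters and singular cycles

The space $M$ is a compact connected 3-manifold with $\kappa$ boundary components. Since $\sqrt{-1}\notin K$, no involution of $G$ fixes a cusp, so $\Sigma$ lies in the interior of $M$.

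A point stabilizer in $\Gamma$ is one of $\mathbb Z/2$, $\mathbb Z/6$, $\mathbb Z/4$, the dicyclic group of order 12, $Q_8$, or the binary tetrahedral group $\mathrm{Te}$. Let $V\subset\Sigma$ be the set of points of the last two kinds, so $|V|=v$. The Sylow 2-subgroup of a stabilizer is $\mathbb Z/2$ off $\Sigma$, is $\mathbb Z/4$ on $\Sigma\setminus V$, and is $Q_8$ on $V$.

The $n_Q$ points with stabilizer $Q_8$ are trivalent in $\Sigma$. The $n_T$ points with stabilizer $\mathrm{Te}$ are endpoints. Elsewhere $\Sigma$ is a 1-manifold. Hence its Euler characteristic is
$$\chi_\Sigma=n_\Sigma-z=(n_T-n_Q)/2 .$$

An *edge* is a component of $\Sigma\setminus V$, possibly a circle. An axis folds back on itself in $M$ whenever it reaches $V$. So edges $E$ correspond bijectively to conjugacy classes of involutions $\mu_E$ of $G$.

Write $Z=H_1(\Sigma)=Z^\circ\oplus Z^*$, where $Z^\circ$ comes from the circle components and $Z^*$ from the union $\Sigma^*$ of the others. Put
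$$A=\ker\big(Z\to H_1(M,\partial M)\big),\qquad C=\ker\big(Z\to H_1(M)\big),$$
and $A^\circ=A\cap Z^\circ$, $C^\circ=C\cap Z^\circ$. By definition, $c=\dim C$.

The next lemma is a form of the classical correspondence between branched double covers and null-homologous links.

**Lemma 1.** *The map $\zeta(\varphi)=\sum_E\varphi(\mu_E)E$ sends $\mathcal X$ onto $A$ and $\mathcal X_!$ onto $C$. Moreover*
$$\dim A=a,\quad\dim A^\circ=a^\circ,\quad \dim C=b_!+\kappa-1-\beta^2,\quad\dim C^\circ=c^\circ.$$

*Proof.* As $-1$ is a square in $\Gamma$, we have $\mathcal X=H^1(G)$. The group $G$ is the fundamental group of the complement of the whole singular set, modulo the squares of the meridians of order 2 and the cubes of those of order 3. Therefore $\mathcal X=H^1(M\setminus\Sigma)$.

Lefschetz duality gives
$$H^1(M\setminus\Sigma)\cong H_2(M,\Sigma\cup\partial M),\qquad H^1(M\setminus\Sigma,\partial M)\cong H_2(M,\Sigma).$$
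The coefficient of an edge in the boundary of a relative 2-cycle is the intersection number of that cycle with a meridian. So we have exact sequences
$$0\to H_2(M,\partial M)\to \mathcal X\xrightarrow{\zeta}A\to0,\qquad 0\to H_2(M)\to H^1(M\setminus\Sigma,\partial M)\xrightarrow{\zeta}C\to0 .$$
The left terms have dimensions $\beta^1$ and $\beta^2$.

The unipotent elements have odd index in each cusp stabilizer of $G$. Thus $H^1(M\setminus\Sigma,\partial M)$ maps onto $\mathcal X_!$, with kernel of dimension $\kappa-1$. Finally, $\varphi\in\mathcal X^\circ$ if and only if $\zeta(\varphi)\in Z^\circ$. Counting dimensions finishes the proof. ∎

## 3. Proof of Theorem A

From its second page on, the equivariant spectral sequence is the Leray spectral sequence of the map from the Borel construction to $M$:
$$E_2^{p,q}=H^p(M;\mathcal H^q)\Rightarrow H^{p+q}(\Gamma),\qquad \mathcal H^q_x=H^q(\Gamma_x).$$
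It is unchanged by equivariant deformation retraction, so it is the spectral sequence of [BR] and [BLR].

The Chern class $c_2$ of the standard representation generates $H^4(\Gamma_x;\mathbb Z)$ for each $x$. As in [BR], multiplication by $c_2$ makes $E_2$ and $d_2$ periodic in $q$ with period 4.

### The second page

We rederive the $E_2$ page in the form needed below. The standard facts we use are these:

- For $q\equiv0,1,2,3 \pmod 4$, the dimension of $H^q(Q_8)$ is $1,2,2,1$, and that of $H^q(\mathrm{Te})$ is $1,0,0,1$.
- The other stabilizers have the cohomology of their Sylow 2-subgroups.
- Restriction from $\mathbb Z/4$ to $\mathbb Z/2$ is bijective in even degrees and zero in odd degrees.
- Restriction from $Q_8$ to $\mathbb Z/4$ is zero in degrees 2 and 3.

Write $\mathbb F_S$ for the constant sheaf on $S$ extended by zero, and put $\mathcal E=\mathcal H^1|_\Sigma$. Then
$$\mathcal H^0=\mathbb F_M,\quad \mathcal H^1=\mathbb F_{M\setminus\Sigma}\oplus\mathcal E,\quad \mathcal H^2=\mathbb F_{M\setminus V}\oplus\mathcal H^2|_V,\quad \mathcal H^3=\mathbb F_{M\setminus\Sigma}\oplus\mathbb F_{\Sigma\setminus V}\oplus\mathbb F_V .$$

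A section of $\mathcal E$ assigns an element of $\mathbb F$ to each edge, with sum zero at each point of $V$. So $H^0(\mathcal E)=Z$. The Euler characteristic of $\mathcal E$ is $2n_Q-(3n_Q+n_T)/2=-\chi_\Sigma$, so $\dim H^1(\mathcal E)=z+\chi_\Sigma$.

The exact sequences of pairs give the following dimensions in degrees $0,1,2$:
$$\begin{aligned}H^*(M,\Sigma)&:\quad 0,\ \ \beta^1+c-1+\chi_\Sigma,\ \ \beta^2+c;\\ H^*(M,V)&:\quad 1-s,\ \ \beta^1+v-s,\ \ \beta^2;\\ H^*(\Sigma,V)&:\quad o,\ \ o+v-\chi_\Sigma,\ \ 0.\end{aligned}$$
All vanish in degree 3. Hence $E_2^{p,q}$ has the following dimensions.

| $q \bmod 4$ | $p=0$ | $p=1$ | $p=2$ |
|---|---|---|---|
| 3 | $o+v$ | $\beta^1+c-1+o+v$ | $\beta^2+c$ |
| 2 | $2n_Q+1-s$ | $\beta^1+v-s$ | $\beta^2$ |
| 1 | $z$ | $\beta^1+c-1+z+n_T-n_Q$ | $\beta^2+c$ |
| 0 | $1$ | $\beta^1$ | $\beta^2$ |

Here $E_2^{0,1}=Z$ and $E_2^{0,3}=Z^\circ\oplus\mathbb F^V$. The powers of $c_2$ span the terms $E_2^{0,4j}$. So only three differentials have to be found.

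**Proposition 2.** *$\ker d_2^{0,1}=A$ and $\ker d_2^{0,3}=A^\circ\oplus\mathbb F^V$.*

*Proof.* The first kernel is the image of the edge map $H^1(\Gamma)\to Z$. This map is $\zeta$, so Lemma 1 applies.

Let $M'$ be $M$ with small open balls around the points of $V$ removed. For $q=0,2$, the restriction $E_2^{2,q}(M)\to E_2^{2,q}(M')$ is the map $H^2(M)\to H^2(M')$. It is injective because $H^2(M,M')=0$. The classes in $\mathbb F^V$ restrict to zero on $M'$, so $d_2$ kills them.

On $M'$, the sheaf $\mathcal H^2$ is constant. Let $\tau$ be its nonzero section. For $\xi\in Z^\circ\subset E_2^{0,1}$, the corresponding class of $E_2^{0,3}$ restricts to $\tau\xi$, and
$$d_2(\tau\xi)=\tau\,d_2\xi+\xi\,d_2\tau .$$
Multiplication by $\xi$ is a sheaf map that factors through a sheaf supported on the graph $\Sigma$. It therefore induces zero on $H^2$, and $\xi\,d_2\tau=0$. Multiplication by $\tau$ is an isomorphism $\mathcal H^0\to\mathcal H^2$ on $M'$. So $d_2(\tau\xi)=0$ if and only if $d_2\xi=0$, that is, $\xi\in A^\circ$. ∎

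**Proposition 3.** *$d_2^{0,2}$ has rank $c-c^\circ$.*

*Proof. The case $v>0$.* Here $E_2^{0,2}$ is the sum of the groups $H^2(Q_8)$ at the trivalent points. Let $B$ be a small closed ball around one of them, and let $Y=B\cap\Sigma$, a tripod.

The relative spectral sequence of $(B,\partial B)$ converges to $H^*_{Q_8}(D^3,S^2)$. By the Thom isomorphism, this vanishes in degrees $\le2$. Its relevant terms are
$$E_2^{0,2}=H^2(Q_8)\cong\mathbb F^2,\qquad E_2^{2,1}=H^2(B,\partial B\cup Y)\cong H^1(Y,\partial Y)\cong\mathbb F^2,$$
$$E_2^{1,1}=\operatorname{coker}\big(H^1(Q_8)\to H^1(\mathbb Z/4)^3\big)\cong\mathbb F,\qquad E_2^{3,0}\cong\mathbb F .$$
The term $E_2^{1,1}$ must die, so it maps isomorphically to $E_2^{3,0}$. Then $E_3^{3,0}=0$. Since $E_2^{0,2}$ must also die, $d_2:E_2^{0,2}\to E_2^{2,1}$ is injective, hence bijective.

These relative spectral sequences map to the spectral sequence of $M$. By naturality, the image of the global $d_2^{0,2}$ is the image of
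$$\bigoplus_Y H^1(Y,\partial Y)\to H^1(\Sigma)\to H^2(M,\Sigma).$$
The first map has image $H^1(\Sigma^*)$, because each edge on a cycle of $\Sigma^*$ has a trivalent end. The transpose of $H^1(\Sigma^*)\to H^2(M,\Sigma)$ has as its image the projection of $C$ to $Z^*$. This has dimension $c-c^\circ$.

*The case $v=0$.* Now $c=c^\circ$ and $E_2^{0,2}=\mathbb F$. We need a class in $H^2(\Gamma)$ that is nonzero on the centre. Let $w\in H^2(G)$ classify the extension $\Gamma\to G$. In the Hochschild–Serre spectral sequence, the generator of $H^2(\pm1)$ transgresses to $Sq^1w$. So it suffices to show that $Sq^1w=0$.

The group $G$ has virtual cohomological dimension 2 and contains no Klein four-group. Hence $H^3(G)$ is detected on the centralizers of involutions [Br, X.7.4].

An element of $\Gamma$ inverting an element of order 4 would generate a $Q_8$ with it. So the preimage in $\Gamma$ of such a centralizer is a discrete subgroup of a torus, of the form $\mathbb Z/4\times\mathbb Z^j$. On the centralizer, $w$ is therefore the square of a class of degree one, and $Sq^1w=0$. ∎

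We have shown that
$$r_1=z-a,\qquad r_2=c-c^\circ,\qquad r_3=o-a^\circ.$$
Summing the diagonals of $E_3=E_\infty$ shows that, for $q\ge2$ with $q\equiv1,2,3,0$ respectively, $\dim H^q(\Gamma)-\beta^1-\beta^2$ equals
$$a+c,\qquad a+c^\circ+v-s,\qquad a^\circ+c^\circ+2v-s,\qquad a^\circ+c+v. \tag{1}$$
Lemma 1 turns these expressions into Theorem A. ∎

## 4. Proof of Theorem B

Let $R_q$ be the number of cyclic summands in the 2-primary torsion of $H^q(\Gamma;\mathbb Z)$. The universal coefficient theorem gives
$$\dim H^q(\Gamma)=\dim H^q(M;\mathbb Q)+R_q+R_{q+1},\qquad R_1=0.$$
The Euler characteristic $\chi_M=1-\beta^1+\beta^2$ does not depend on the coefficient field. So $R_3=\dim H^2(\Gamma)-b+\beta^1-\beta^2$. The values of $R_q$ in the table now follow inductively from (1).

Consider the Leray spectral sequence with coefficients $\mathbb Z_{(2)}$. Its sheaves $\mathcal F^q$ vanish for odd $q$ and are 4-periodic for $q>0$.

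For even $q>0$, restriction to the centre gives a map $\mathcal F^q\to\mathbb F_M$. Its kernel is supported on $\Sigma$ and its cokernel on $V$. So $H^2(\mathcal F^q)=H^2(M)$ and $H^3(\mathcal F^q)=0$. As $H^3(M;\mathbb Z)=0$ too, the spectral sequence degenerates.

The stalks and sections are as follows.

- The stalks of $\mathcal F^4$ on $M\setminus\Sigma$, $\Sigma\setminus V$ and $V$ are $\mathbb Z/2$, $\mathbb Z/4$ and $\mathbb Z/8$, all generated by $c_2$. Modulo the subgroup $\mathbb F^V$ of sections supported on $V$, its group of sections is
$$S=\{(x_i)\in(\mathbb Z/4)^{n_\Sigma}:\text{ all }x_i\text{ are congruent mod }2\}.$$
- The stalk of $\mathcal F^2$ is the 2-part of $\operatorname{Hom}(\Gamma_x,\mathbb C^\times)$. If $v>0$, every section is trivial on the centre, so $H^0(\mathcal F^2)=Z$. If $v=0$, no element of order 4 is inverted, so there is no monodromy around the circles and $H^0(\mathcal F^2)\cong S$.

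**Odd degrees.** Here $H^q(\Gamma;\mathbb Z_{(2)})=H^1(\mathcal F^{q-1})$. This group is killed by 4, because the stalks on all 1-cells are. Hence $n_4$ is its length minus $R_q$.

The Euler characteristics of $\mathcal F^4$ and $\mathcal F^2$, measured by length, are $\chi_M+\chi_\Sigma+v$ and $\chi_M+\chi_\Sigma-2n_T$. Their groups $H^0$ have lengths $1+n_\Sigma+v$ and $z+1-s$. Both groups $H^2$ have length $\beta^2$. So their groups $H^1$ have lengths $\beta^1+z$ and $\beta^1+n_\Sigma+v-s$. This proves the first two rows.

**Even degrees.** The group $H=H^q(\Gamma;\mathbb Z_{(2)})$ maps onto $H^0(\mathcal F^q)$, with kernel killed by 2. The Bockstein maps $H^{q-1}(\Gamma)$ onto $H[2]$ and identifies $\mathcal H^{q-1}$ with $\mathcal F^q[2]$. Therefore
$$2H\cong H/H[2]\cong H^0(\mathcal F^q)/\ker d_2^{0,q-1}.$$

Apply Proposition 2. If $q\equiv2$ and $v>0$, then $2H\cong Z/A$. In all other cases $2H\cong S/A^\circ$, where $A^\circ$ sits in the circle coordinates of $2(\mathbb Z/4)^{n_\Sigma}$.

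If $(2,\dots,2)\notin A^\circ$, this quotient is $\mathbb Z/4\oplus(\mathbb Z/2)^{n_\Sigma-1-a^\circ}$. Otherwise it is $(\mathbb Z/2)^{n_\Sigma+1-a^\circ}$. The latter happens exactly when $v=0$ and some character is nonzero on every involution of $G$. The group $H$ is determined by $2H$ and $R_q$, so the theorem follows. ∎

## 5. Proof of Theorem C

From now on $\Gamma=\mathrm{SL}_2(\mathcal O)$ and $m\ne3$. The boundary of $M$ consists of $h$ tori, so $\beta^2=\beta^1-1$. Theorem A then gives $c+r_1=z-\varepsilon$.

Put
$$U=H_1(\partial M),\qquad L=\ker\big(U\to H_1(M)\big),\qquad L_0=\ker\big(U\to H_1(G)\big).$$
By Poincaré duality, $L$ is isotropic for the intersection form and has dimension $h$. By definition, $\dim U/L_0=b-b_!=h+\varepsilon$. So
$$\varepsilon=\dim L/L_0 .$$
Also, $L$ consists of the classes whose image in $H_1(G)$ is a sum of involutions.

We find elements of $L_0$ using modular curves and complex conjugation. This idea comes from Serre [Se, §3], who determined the corresponding integral kernel up to 2- and 3-torsion.

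### Relations among cusp classes

For $0\ne w\in K^2$ and $\xi\in K$, let $u(w,\xi)$ be the map $y\mapsto y+\xi\det(w,y)w$. If $Kw\cap\mathcal O^2=\mathfrak a^{-1}w$, then $u(w,\xi)\in\Gamma$ exactly when $\xi\in\mathfrak a^{-2}$.

The group $\Gamma$ is transitive on the vectors $w$ with a given $\mathfrak a$. So $u(w,\xi)$ defines a class $[\mathfrak a,\xi]\in U$, and $[\lambda\mathfrak a,\xi]=[\mathfrak a,\lambda^2\xi]$. We have
$$U=\bigoplus_{\mathfrak a\in\mathrm{Cl}}U_{\mathfrak a},\qquad U_{\mathfrak a}\cong\mathfrak a^{-2}/2\mathfrak a^{-2}.$$
Complex conjugation acts by $\sigma[\mathfrak a,\xi]=[\bar{\mathfrak a},\bar\xi]$.

Let $\Lambda\subset K^2$ be an $\mathcal O$-lattice with $\wedge^2\Lambda=\delta\mathcal O$. Then $\Lambda=g\mathcal O^2$ with $\det g=\delta$, and $\gamma\mapsto g^{-1}\gamma g$ identifies $\mathrm{SL}(\Lambda)$ with $\Gamma$. Under this identification,
$$u(w,\eta)\text{ has class }[\mathfrak a,\delta\eta],\quad\text{where }Kw\cap\Lambda=\mathfrak a^{-1}w. \tag{2}$$
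Suppose a finite index subgroup $\Delta\subset\mathrm{SL}_2(\mathbb Z)$ stabilizes $\Lambda$. The standard presentation of a Fuchsian group gives, in $H_1(G)$,
$$\sum(\text{cusp generators of }\Delta)=\sum(\text{generators at elliptic points of order }2). \tag{3}$$

**Lemma 4.** *Suppose $\mathfrak n=\xi\mathfrak a^2$ is integral with squarefree norm $n$. Then $\Gamma_0(n)$ stabilizes $\mathfrak a^{-1}\oplus\mathfrak a^{-1}\mathfrak n$. Its cusp generators have the classes $[\mathfrak a\mathfrak b^{-1},\xi\,\mathrm N\mathfrak b]$ for $\mathfrak b\mid\mathfrak n$, and $\sigma$ interchanges the terms for $\mathfrak b$ and $\mathfrak n/\mathfrak b$. If $n$ has a prime factor $\equiv3\pmod4$, their sum lies in $L_0$.*

*Proof.* The cusp generators are $u(w,d)$ with $d\mid n$ and $w=(1,n/d)$. The lattice meets $Kw$ in $\mathfrak a^{-1}\mathfrak bw$, where $\mathfrak b\mid\mathfrak n$ has norm $d$. Apply (2) with $\delta=\xi$.

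For the action of $\sigma$, put $\lambda=\xi\,\mathrm N\mathfrak a/d$. Then $\bar{\mathfrak a}\bar{\mathfrak b}^{-1}=\lambda\mathfrak a(\mathfrak n/\mathfrak b)^{-1}$ and $\lambda^2\bar\xi d=\xi n/d$.

Under the last hypothesis, $\Gamma_0(n)$ has no elliptic point of order 2, and (3) applies. ∎

We will use the theorem on primes in ray classes in the following form.

**(†)** Let $\xi\mathfrak a^2=\mathfrak f\mathfrak g$ be integral, with $\mathfrak f$ integral and $\mathfrak g$ a fractional ideal prime to 2. Multiplying $\xi$ by a suitable element $\equiv1 \pmod 4$ makes $\mathfrak g$ a split prime of arbitrarily large norm and preserves $[\mathfrak a,\xi]$. If $m\equiv3\pmod4$, we can also arrange $\mathrm N\mathfrak g\equiv3\pmod 4$. To do so, first multiply by $\omega$ if necessary; it is $\equiv1\pmod2$ and has norm $m$.

### Lower bounds

For an ideal $\mathfrak d$ with $\mathfrak d^2=\delta\mathcal O$, put $e_{\mathfrak d}=[\mathfrak d,1/\delta]$. This depends only on the class of $\mathfrak d$ in $\mathrm{Cl}[2]$. By (3) for $\mathrm{SL}_2(\mathbb Z)$, its image in $H_1(G)$ is the class of $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ acting on $\mathfrak d^{-1}\oplus\mathfrak d^{-1}$. So $e_{\mathfrak d}\in L$.

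Let $\mathfrak q$ be a prime above 2. If $m\not\equiv3\pmod8$, the sign character of $\mathrm{SL}_2(\mathcal O/\mathfrak q)\cong S_3$ is nonzero on $e_{\mathcal O}$. Hence $\varepsilon\ge1$.

Suppose $m\equiv1\pmod4$, and put $\pi=1+\omega$. Then $\mathcal O/2=\mathbb F[\pi]/(\pi^2)$ and $\mathrm{SL}_2(\mathcal O/2)=\mathfrak{sl}_2(\mathbb F)\rtimes S_3$. The three nonzero nilpotent matrices form a basis of $\mathfrak{sl}_2(\mathbb F)$ that is permuted by $S_3$. The sum of the coordinates in this basis, together with the sign character, defines a homomorphism
$$\psi:\mathrm{SL}_2(\mathcal O/2)\to\mathcal O/2,\qquad \psi\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right)=\xi .$$
Since $\pi$ generates $\mathfrak q$ locally at 2, we get $\psi(e_{\mathfrak q})=\pi^2/2\equiv\omega$. Also $\psi(e_{\mathcal O})=1$. So $e_{\mathcal O}$ and $e_{\mathfrak q}$ are independent in $H_1(G)$, and $\varepsilon\ge2$.

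### The case m ≡ 3 (mod 8)

Here 2 is inert. By (†), each nonzero element of $U_{\mathfrak a}$ is $[\mathfrak a,\xi]$ with $\xi\mathfrak a^2$ a prime of norm $\equiv3\pmod4$. Lemma 4 gives $(1+\sigma)U\subset L_0$.

Now $U$ is an $h$-dimensional vector space over $\mathcal O/2=\mathbb F_4$, and $\sigma$ is a semilinear involution. So $(1+\sigma)U$ has dimension $h$ over $\mathbb F$. Thus $L_0=L$ and $\varepsilon=0$.

### The cases m ≡ 1, 2 (mod 4)

We first show that $(1+\sigma)U_{\mathfrak a}\subset L_0$ for every $\mathfrak a$. This holds for $\mathfrak a=\mathcal O$, since $\sigma$ is trivial on $\mathcal O/2$.

Let $P$ be a split prime of norm $\equiv3\pmod4$. The space $U_{\mathfrak a}$ is spanned by the classes with $\xi\mathfrak a^2$ prime to 2. By (†), we may assume that $\xi\mathfrak a^2=PP'$, with $P'$ a split prime of larger norm. Lemma 4 then gives
$$(1+\sigma)U_{\mathfrak a}\subset L_0+(1+\sigma)U_{\mathfrak aP^{-1}} .$$
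These primes $P$ fill the nontrivial coset of an index 2 subgroup of the ray class group modulo 4. So they generate $\mathrm{Cl}$, which proves the claim.

The spaces $(1+\sigma)U_{\mathfrak a}$ with $\mathfrak a\notin\mathrm{Cl}[2]$, together with the $e_{\mathfrak d}$, span an $h$-dimensional subspace of $L$. Therefore **the classes $e_{\mathfrak d}$ span $L/L_0$**.

Next let $p\equiv3\pmod4$ divide $m$, and write $p\mathcal O=\mathfrak p^2$. The group $\Gamma_1(p)$ stabilizes
$$\Lambda=\{(y_1,y_2)\in\mathcal O^2:\ y_2\equiv\omega y_1\bmod p\},\qquad \wedge^2\Lambda=p\mathcal O .$$
Represent its cusps by primitive vectors $w\in\mathbb Z^2$. There are $(p-1)/2$ cusps with $p\mid w_2$; these have width 1 and $Kw\cap\Lambda=\mathfrak pw$. The other $(p-1)/2$ cusps have width $p$ and $Kw\cap\Lambda=p\mathcal Ow$. There is no elliptic point of order 2.

Apply (2) and (3) to $\mathfrak d^{-1}\Lambda$. As $(p-1)/2$ is odd, we obtain $e_{\mathfrak{dp}}+e_{\mathfrak d}\in L_0$.

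So $\varepsilon$ is at most the order of $\mathrm{Cl}[2]$ modulo all such $\mathfrak p$. By genus theory, $\mathrm{Cl}[2]$ is the $\mathbb F$-vector space on the ramified primes, modulo the single relation given by $\omega\mathcal O$. The quotient therefore has order $2^k$ for even $m$, and $2^{\max(k,1)}$ for odd $m$.

### The case m ≡ 7 (mod 8)

Here $\mathcal O/2=\mathbb F\times\mathbb F$, and we identify $U$ with $\mathbb F[\mathrm{Cl}]\,\mathbf x\oplus\mathbb F[\mathrm{Cl}]\,\mathbf y$ as follows. The class $[\mathfrak a,\xi]$ contains the term $\mathfrak a\mathbf x$ if $\bar{\mathfrak q}\nmid\xi\mathfrak a^2$, and the term $\mathfrak a\mathbf y$ if $\mathfrak q\nmid\xi\mathfrak a^2$.

Put $f(\mathfrak a)=(1+\sigma)\mathfrak a\mathbf x=\mathfrak a\mathbf x+\mathfrak a^{-1}\mathbf y$. These elements are linearly independent. Use (†) and Lemma 4 with $\mathfrak n$ of the forms $P$ and $\mathfrak qP$. This shows that $L_0$ contains $f(\mathfrak a)+f(\mathfrak a^{-1})$ and $f(\mathfrak a)+f(\mathfrak a^{-1}\mathfrak q)$. Hence
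$$f(\mathfrak a)+f(\mathfrak a\mathfrak q)\in L_0\quad\text{for all }\mathfrak a. \tag{4}$$

We claim also that
$$(\mathfrak c+\mathfrak c^{-1})L\subset L_0\quad\text{for every }\mathfrak c\in\mathrm{Cl}. \tag{5}$$
Choose a prime $P=\delta\mathfrak c^2$ of norm $\equiv3\pmod4$. The subgroup $G_0(P)\subset G$ of matrices that are upper triangular modulo $P$ stabilizes $\mathfrak c^{-1}(\mathcal O\oplus P)$. This lattice has determinant $\delta\mathcal O$, so it gives a second embedding $G_0(P)\to G$. Let $T$ be the Hecke operator on $H_1(G)$ given by transfer to $G_0(P)$ followed by this embedding.

An involution acts freely on $\mathbb P^1(\mathcal O/P)$, so its transfer is zero. Thus $T$ kills the image of $L$.

To compute $T$ on a cusp class, choose a representative $u(w,\xi)$ with $P\mid\xi\mathfrak a^2$. It stabilizes all $\mathrm NP+1$ sublattices of $\mathcal O^2$ with quotient $\mathcal O/P$. One of these meets $Kw$ in $\mathfrak a^{-1}w$, and the others meet it in $P\mathfrak a^{-1}w$. By (2),
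$$T[\mathfrak a,\xi]=[\mathfrak{ac},\delta\xi]+\mathrm NP\,[\mathfrak{ac}P^{-1},\delta\xi]=(\mathfrak c+\mathfrak c^{-1})[\mathfrak a,\xi]$$
in $H_1(G)$. This proves (5).

Let $\Pi\in\mathbb F[\mathrm{Cl}]$ be the sum of the classes of odd order. Then $1+\Pi$ is a sum of elements $\mathfrak c+\mathfrak c^{-1}$. So (5) gives $\Pi L\subset L$ and $L=L_0+\Pi L$.

Let $h_2$ and $h_2'$ be the 2-parts of $h$ and $[\mathrm{Cl}:\langle\mathfrak q\rangle]$. The space $\Pi U$ has dimension $2h_2$, and the intersection form is nondegenerate on it. So $\dim\Pi L\le h_2$. By (4), $\Pi L\cap L_0$ contains the elements $\Pi f(\mathfrak a)+\Pi f(\mathfrak{aq})$, which span a space of dimension $h_2-h_2'$. Hence $\varepsilon\le h_2'$. This completes the proof of Theorem C. ∎

### Proof of the Corollary

If $m$ has a prime factor $\equiv3\pmod4$, every $Q_8$ lies in a group $\mathrm{Te}$, on which all characters vanish. So $b^\circ=b$ and $b_!^\circ=b_!$, and Theorem A gives the first row. The second row follows from $\varepsilon=0$. For a prime $m\equiv7\pmod 8$, we have $v=0$ and $h$ is odd, so $\varepsilon=1$.

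Let $m\equiv1\pmod4$ be prime. Then $\varepsilon=2$ and $n_Q=2$. Also $v=4$ if $m\equiv1\pmod 8$, and $v=2$ if $m\equiv 5\pmod 8$.

A component of $\Sigma^*$ with $j$ trivalent points and $j'$ endpoints has $j+j'\ge2$. Its first Betti number is thus $1+(j-j')/2\le j$. So $\dim Z^*\le2$.

The equation $x^2-my^2=-1$ is soluble, and $J$ generates a $Q_8$ together with $\left(\begin{smallmatrix}x&y\omega\\y\omega&-x\end{smallmatrix}\right)$. This group acts on both $\mathcal O^2$ and $\mathfrak q^{-1}\oplus\mathfrak q^{-1}$. So $e_{\mathcal O}$ and $e_{\mathfrak q}$ are the classes of the involutions of two edges of $\Sigma^*$.

These classes are independent in $H_1(G)$. Hence the coefficients of the two edges define a surjection $Z^*\to\mathbb F^2$, which must be an isomorphism. So $\mathcal X^\circ$ consists of the characters vanishing on $e_{\mathcal O}$ and $e_{\mathfrak q}$. Thus $b^\circ=b-2$ and $b_!^\circ=b_!$, and Theorem A gives the remaining rows. ∎

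## 6. Proof of Theorem D

The hypotheses force $m\equiv2\pmod4$ and $x$ even. By Krämer's theorem, $\Gamma$ contains a maximal finite subgroup $Q=\langle \mathbf i,\mathbf j\rangle\cong Q_8$.

**A loop.** The image of $Q$ in $\mathrm{SL}_2(\mathcal O/\mathfrak q)$ is nontrivial. Otherwise $\frac12(1+\mathbf i)(1+\mathbf j)$ would lie in $\Gamma$ and enlarge $Q$ to $\mathrm{Te}$. So the image has order 2, and we may assume that $\mathbf k=\mathbf i\mathbf j\equiv1$ and $\mathbf i\not\equiv1\pmod{\mathfrak q}$.

The matrix
$$\tfrac12(1+\mathbf k)(x+y\omega\mathbf i)$$
is integral, has determinant 1, and conjugates $\mathbf i$ to $\mathbf j$. So the edge of $\mathbf i$ is a loop $\ell$ at the trivalent point of $Q$. By the classification of components in [BR, §3], it lies on a component of type $\rho$.

**A second loop.** Conjugation by $D=\operatorname{diag}(1,-1)$ acts on $\Sigma$. The normalizer of $Q$ in $\mathrm{GL}_2(K)$ is generated by the scalars, $1+\mathbf i$ and $1+\mathbf j$. Its determinants therefore lie in $K^{\times2}\cup2K^{\times2}$, which does not contain $-1$ because $m>2$. So $DQD$ is not $\Gamma$-conjugate to $Q$, and $D\ell\ne\ell$.

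**The two loops have homologous meridians.** The matrix $\mathbf i$ is nonscalar modulo every prime, so $\mathcal O^2$ is an invertible $\mathcal O[\mathbf i]$-module. By Chebotarev's theorem, every class of $\operatorname{Pic}\mathcal O[\mathbf i]$ contains infinitely many primes of degree one. Hence there is a vector $w$ such that $\mathcal O[\mathbf i]w$ has prime index $p\nmid2m$ in $\mathcal O^2$.

Then $\nu=\det(w,\mathbf iw)$ has norm $p$, and so $w$ is unimodular. Conjugate in $\Gamma$ so that $w=(1,0)$, and then by a translation. We may thus assume that
$$\mathbf i=\begin{pmatrix}r&*\\ \nu&-r\end{pmatrix},\qquad r\in\mathbb Z .$$
With $g=\operatorname{diag}(1,\bar\nu)$, we get
$$g\,\mathbf i\,g^{-1}=\begin{pmatrix}r&-(1+r^2)/p\\p&-r\end{pmatrix}\in\Gamma_0(p).$$
This matrix and its conjugate by $D$ fix the points $(\pm r+\sqrt{-1})/p$. These represent the two elliptic points of order 2 of $\Gamma_0(p)$. By (3) and Lemma 4,
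$$[\mathbf i]+[D\mathbf iD]=[\mathcal O,\nu+\bar\nu]=0\quad\text{in }H_1(G),$$
since $\nu+\bar\nu$ is even.

By Lemma 1, every cycle in $A$ has the same coefficient on $\ell$ and on $D\ell$. So $\ell\notin A$, and $d_2^{0,1}\ell\ne0$ by Proposition 2.

**Infinitely many $m$.** For odd $j$, put $x=(j^2+3)/2$. Then $x^2-2=(x-1)^2+j^2$. The squarefree part $m$ of this number has no prime factor $\equiv3\pmod4$, and $x^2-my^2=2$ for some integer $y$. For fixed $m$, the solutions of this equation grow exponentially, whereas $x$ grows quadratically in $j$. So infinitely many $m$ occur. The values $j=3,5$ give $m=34,194$. ∎

**Example: $d_2^{0,2}$ can be nonzero as well.** This example uses the computed table in the appendix of [BR]; none of the theorems above does. For $m=34$, that table shows two circles, two components of type $\rho$, and $r_1=2$. So $\dim A=2$.

The matrix $6+\omega J$ commutes with $J$ and maps $\mathcal O^2$ onto $\mathfrak q\oplus\mathfrak q$. So $e_{\mathfrak q}=e_{\mathcal O}$ in $H_1(G)$. As $\mathfrak q$ generates $\mathrm{Cl}[2]$, we get $\varepsilon=1$ and $c=1$.

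Relation (3) for $\Gamma_0(2)$, acting on $\mathcal O(1,0)+\mathcal O(-\omega/2,1)$, shows that the involution
$$\mu=\begin{pmatrix}1+\omega&16-\omega\\2&-1-\omega\end{pmatrix}$$
has class $e_{\mathcal O}+e_{\mathfrak q}=0$. The conjugacy classes of $\mu$ and $J$ in $G$ are distinct, as one sees modulo $\mathfrak q$. Both are stable under $D$, which interchanges the two components of type $\rho$. So they correspond to the two circles.

It follows that $A$ is spanned by $\ell+D\ell$ and the circle of $J$. Characters in $\mathcal X_!$ vanish on $J$, so $C=\langle\ell+D\ell\rangle$. Thus $c^\circ=0$ and $r_2=1$. The vanishing of $d_2^{0,2}$ asserted in [BR, Lemma 31] therefore fails here, and the parameter $r_2$ retained in [BLR] is needed even for the full Bianchi groups.

## References

[BR] E. Berkove and A. D. Rahm, *The mod 2 cohomology rings of SL₂ of the imaginary quadratic integers*, with an appendix by A. Page, arXiv:1507.06144.

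[BLR] E. Berkove, G. S. Lakeland and A. D. Rahm, *The mod 2 cohomology rings of congruence subgroups in the Bianchi groups*, with an appendix by Bui Anh Tuan and S. Schönnenbeck, arXiv:1707.06078.

[Br] K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer, 1982.

[Kr] N. Krämer, *Imaginärquadratische Einbettung von Ordnungen rationaler Quaternionenalgebren, und die nichtzyklischen endlichen Untergruppen der Bianchi-Gruppen*, arXiv:1207.6460.

[Ra] A. D. Rahm, *Accessing the cohomology of discrete groups above their virtual cohomological dimension*, arXiv:1112.4262.

[RW] A. D. Rahm and M. Wendt, *On Farrell–Tate cohomology of SL₂ over S-integers*, arXiv:1411.3542.

[SV] J. Schwermer and K. Vogtmann, *The integral homology of SL₂ and PSL₂ of Euclidean imaginary quadratic integers*, Comment. Math. Helv. 58 (1983), 573–598.

[Se] J.-P. Serre, *Le problème des groupes de congruence pour SL₂*, Ann. of Math. 92 (1970), 489–527.
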